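\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the $(2k+1)$-th largest degree of an intersecting family:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge 2k+1$, and let $d_1\ge\cdots\ge d_n$ be the degree sequence of an intersecting family of $k$-subsets of $[n]$. Huang and Rao proved the conjecture of Frankl and Wang that $d_{2k+1}\le\binom{n-2}{k-2}$, by reducing it to the minimum degree theorem of Huang and Zhao. We give a short proof from first principles. It does not use the Huang--Zhao, Kruskal--Katona or Erd\H{o}s--Ko--Rado theorems, or the list of eigenvalues of the Kneser graph. When these eigenvalues are supplied, the same method gives the stronger bound $d_{\lceil 3(k+1)/2\rceil}\le\binom{n-2}{k-2}$ for all $n\ge 2k+1$.
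\end{abstract}

\section{Introduction}\label{sec:intro}

Write $[n]=\{1,\dots,n\}$, and let $\binom{[n]}{k}$ be the collection of its $k$-subsets. A family $\F\subset\binom{[n]}{k}$ is \emph{intersecting} if no two of its members are disjoint. The basic example is a \emph{star}, which consists of all $k$-sets through one element. By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, no intersecting family is larger than a star when $n\ge 2k$.

The \emph{degree} $\deg_\F(i)$, or just $\deg(i)$, counts the members of $\F$ containing $i$, and $d_\ell(\F)$ stands for the $\ell$-th largest of the $n$ degrees. In a star, every element except the center has degree $\binom{n-2}{k-2}$; here and below $\binom{a}{-1}=0$. Huang and Zhao found that stars also maximize the minimum degree.

\begin{thm}[Huang, Zhao \cite{HZ}]\label{thm:HZ}
If $n\ge 2k+1$, then every intersecting family $\F\subset\binom{[n]}{k}$ has $d_n(\F)\le\binom{n-2}{k-2}$.
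\end{thm}

Their proof is spectral. Combinatorial proofs were later given by Frankl and Tokushige \cite{FT} for $n\ge 3k$ and by Kupavskii \cite{Kup} for $n\ge 2k+2$. Frankl and Wang \cite{FW} showed that $d_n$ may be replaced by $d_{2k+1}$ when $n\ge 6k-9$. Their conjecture that this holds in the whole range is the main theorem of a recent paper of Huang and Rao.

\begin{thm}[Huang, Rao \cite{HR}]\label{thm:main}
If $n\ge 2k+1$, then every intersecting family $\F\subset\binom{[n]}{k}$ has
\[d_{2k+1}(\F)\le\binom{n-2}{k-2}.\]
\end{thm}

The proof in \cite{HR} shifts $\F$ toward $[2k+1]$ and shows that the traces on $[2k+1]$ form a non-uniform intersecting family. Theorem \ref{thm:HZ} is applied to the $k$-th layer of its upward closure, the Kruskal--Katona theorem carries the bound down to the lower layers, and the layers are summed. The proof of Theorem \ref{thm:HZ} in turn combines the spectrum of the Kneser graph, a geometric lemma on regular simplices, and the Erd\H{o}s--Ko--Rado theorem. It is needed for the ground set $[2k+1]$, which the combinatorial proofs do not reach.

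In this paper we prove Theorem \ref{thm:main}, and with it Theorem \ref{thm:HZ}, without quoting any result. For $n=2k+1$ we show that
\begin{equation}\label{eq:key}
\sum_{i=1}^{n}\bigl(|\F|-\deg(i)\bigr)\left(\deg(i)-\binom{n-2}{k-2}\right)\le 0 .
\end{equation}
In words, a random element outside a random member of $\F$ has expected degree at most $\binom{n-2}{k-2}$. This settles the case $n=2k+1$. For larger $n$ we show that one element can be deleted from the ground set of a counterexample, so traces and layers never appear. Both steps rest on one elementary estimate, Lemma \ref{lem:norm}.

Two debts should be recorded. Inequality \eqref{eq:key} is equivalent to a Hoffman-type estimate which occurs, in terms of eigenspace projections, midway through the proof in \cite{HZ}. There, and in the extension by Huang and Zhang \cite{HZhang}, such an estimate is played against a second inequality and then against the Erd\H{o}s--Ko--Rado theorem. Our observation is that in the form \eqref{eq:key} it can be checked directly and already finishes the argument. Also, the idea of shifting toward the elements of large degree and then taking upper shadows of links comes from \cite{HR}.

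A small change in the proof of \eqref{eq:key} strengthens Theorem \ref{thm:main} for every $k\ge 3$.

\begin{thm}\label{thm:strong}
If $n\ge 2k+1$, then every intersecting family $\F\subset\binom{[n]}{k}$ has
\[d_{\lceil 3(k+1)/2\rceil}(\F)\le\binom{n-2}{k-2}.\]
\end{thm}

For large $k$ and $n>12k$, a separate theorem of \cite{HR} lowers the index to $k+2$. Theorem \ref{thm:strong} needs neither restriction.

Section \ref{sec:operators} contains the elementary estimate and its consequence for shadows, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:strong} is proved separately in Section \ref{sec:strong}. We end with a question in Section \ref{sec:remarks}.

\section{The up and down operators}\label{sec:operators}

The material in this section is classical (see \cite[Chapter 4]{Stanley} for the operators), and we prove the little that we need. Functions are real-valued, with $\langle f,g\rangle=\sum_A f(A)g(A)$ and $\|f\|^2=\langle f,f\rangle$. The constant function with value $1$ is written $\one$.

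\begin{defn}
For a function $f$ on $\binom{[n]}{j}$, define $Uf$ on $\binom{[n]}{j+1}$ and $Df$ on $\binom{[n]}{j-1}$ by
\[Uf(B)=\sum_{A\subset B}f(A),\qquad Df(C)=\sum_{A\supset C}f(A).\]
We call $f$ \emph{$t$-balanced} if $\sum_{A\supseteq T}f(A)=0$ for every $t$-set $T\subset[n]$.
\end{defn}

Clearly $\langle Df,g\rangle=\langle f,Ug\rangle$. Moreover,
\begin{equation}\label{eq:comm}
\|Uf\|^2=\|Df\|^2+(n-2j)\|f\|^2 .
\end{equation}
Indeed, $f(A)^2$ occurs $n-j$ times in $\|Uf\|^2$ and $j$ times in $\|Df\|^2$, and in both expansions the mixed terms are the products $2f(A)f(A')$ with $|A\setminus A'|=1$. We shall use the next lemma with $t=0$ and with $t=1$.

\begin{lem}\label{lem:norm}
Let $0\le t\le j<n/2$. Every $t$-balanced function $f$ on $\binom{[n]}{j}$ satisfies
\[\|Uf\|^2\le (j-t)(n-j-t-1)\|f\|^2 .\]
\end{lem}

\begin{proof}
We use induction on $j$. If $j=t$, then $f=0$. If $j>t$, put $\lambda=(j-t-1)(n-j-t)$. The function $Df$ is $t$-balanced, since $\sum_{C\supseteq T}Df(C)=(j-t)\sum_{A\supseteq T}f(A)$. By the Cauchy--Schwarz inequality and the induction hypothesis,
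\[\|Df\|^2=\langle f,UDf\rangle\le\sqrt{\lambda}\,\|f\|\,\|Df\|.\]
Thus $\|Df\|^2\le\lambda\|f\|^2$. Now apply \eqref{eq:comm}, noting that $\lambda+n-2j=(j-t)(n-j-t-1)$.
\end{proof}

The \emph{upper shadow} $\nabla\A$ of $\A\subset\binom{[n]}{j}$ is the family of $(j+1)$-subsets of $[n]$ that contain a member of $\A$. In \cite{HR} the following fact is derived from the Kruskal--Katona theorem. Tanner's argument for expansion \cite{Tanner} gives it directly.

\begin{cor}\label{cor:shadow}
Let $j\ge0$ and $n\ge 2j+2$. If $\A\subset\binom{[n]}{j}$ has more than $\binom{n-1}{j-1}$ members, then $\nabla\A$ has more than $\binom{n-1}{j}$ members.
\end{cor}

\begin{proof}
Let $\alpha=|\A|/\binom nj$, so that $j<n\alpha$. Write the indicator function of $\A$ as $f=\alpha\one+h$. Then $h$ is $0$-balanced and $\|h\|^2=(1-\alpha)|\A|$. The values of $Uh$ sum to zero, so $Uh$ is orthogonal to the constant function $U\one$. By Lemma \ref{lem:norm},
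\[\frac{\|Uf\|^2}{|\A|}\le (j+1)(n-j)\alpha+j(n-j-1)(1-\alpha)=n\alpha+j(n-j-1)<n\alpha(n-j).\]
The function $Uf$ is supported on $\nabla\A$ and its values sum to $(n-j)|\A|$. Hence, by the Cauchy--Schwarz inequality,
\[|\nabla\A|\ge\frac{(n-j)^2|\A|^2}{\|Uf\|^2}>\frac{(n-j)|\A|}{n\alpha}=\binom{n-1}{j}.\qedhere\]
\end{proof}

\section{At most $2k$ degrees exceed $\binom{n-2}{k-2}$}\label{sec:main}

Call an element \emph{heavy} in $\F\subset\binom{[n]}{k}$ if its degree is greater than $\binom{n-2}{k-2}$. Theorem \ref{thm:main} says that an intersecting family has at most $2k$ heavy elements. We begin with the smallest ground set.

\begin{lem}\label{lem:base}
Let $k\ge2$ and $n=2k+1$. Then \eqref{eq:key} holds for every intersecting family $\F\subset\binom{[n]}{k}$. In particular, some element is not heavy in $\F$.
\end{lem}

\begin{proof}
Define two symmetric matrices indexed by $\binom{[n]}{k}$: let $M(A,B)$ be $1$ if $A\cap B=\emptyset$ and $0$ otherwise, and let $R(A,B)=|A\setminus B|$. Put $c=\binom{2k-1}{k-1}$. We claim that
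\[Q=c\bigl(M+(k-1)I\bigr)-R\]
is positive semidefinite.

Let $s_i$ be the indicator function of the star with center $i$. A set $A$ is disjoint from $k$ members of this star if $i\notin A$, and from none if $i\in A$. Each element of $A\setminus\{i\}$ is missed by exactly $c$ members of the star. Therefore
\begin{equation}\label{eq:stars}
Ms_i=k(\one-s_i),\qquad Rs_i=c(k\one-s_i),
\end{equation}
and so $Qs_i=0$. As $Q$ is symmetric, it remains to consider a function $h$ orthogonal to all the $s_i$, that is, a $1$-balanced function. Row $A$ of $R$ equals $\sum_{i\notin A}s_i$, so $Rh=0$. Also $Mh(A)=Uh([n]\setminus A)$, so Lemma \ref{lem:norm} with $t=1$ and $j=k$ gives $\|Mh\|\le(k-1)\|h\|$. Thus $\langle h,Qh\rangle\ge0$, which proves the claim.

Let $f$ be the indicator function of $\F$. Since $\F$ is intersecting, $\langle f,Mf\rangle=0$, and the claim gives
\[\sum_{i}\deg(i)\bigl(|\F|-\deg(i)\bigr)=\langle f,Rf\rangle\le c(k-1)|\F|=\binom{2k-1}{k-2}(k+1)|\F|.\]
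This is \eqref{eq:key}, because the weights $|\F|-\deg(i)$ sum to $(k+1)|\F|$. If every element were heavy, these nonnegative weights would have a positive sum, and the left side of \eqref{eq:key} would be positive.
\end{proof}

The second lemma shrinks the ground set.

\begin{lem}\label{lem:delete}
Let $k\ge2$, $n\ge2k+2$ and $\ell<n$. If $1,\dots,\ell$ are heavy in some intersecting family $\F\subset\binom{[n]}{k}$, then they are heavy in some intersecting family $\F'\subset\binom{[n-1]}{k}$.
\end{lem}

\begin{proof}
Among all such $\F$, choose one with $\deg(n)$ as small as possible. Then
\begin{equation}\label{eq:shift}
(A\setminus\{n\})\cup\{x\}\in\F\qquad\text{whenever } n\in A\in\F \text{ and } x\in[n]\setminus A.
\end{equation}
To see this we use the shift of \cite{EKR}. Fix $x<n$, and replace each $A\in\F$ with $n\in A$ and $x\notin A$ by $A^*=(A\setminus\{n\})\cup\{x\}$, unless $A^*$ is already in $\F$. Any two new sets share $x$. If a new set $A^*$ were disjoint from a retained set $B$, then $x\notin B$ and $A\cap B=\{n\}$, so $B^*$ would be a member of $\F$ disjoint from $A$. Hence the resulting family is intersecting. Only the degree of $n$ can have dropped, so by minimality nothing was replaced, and \eqref{eq:shift} holds.

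Let $\F'=\{A\in\F: n\notin A\}$ and fix $i\le\ell$. We must show that $\deg_{\F'}(i)>\binom{n-3}{k-2}$. Consider
\[\A=\bigl\{A\setminus\{i,n\}:\ \{i,n\}\subseteq A\in\F\bigr\},\]
a family of $(k-2)$-subsets of the $(n-2)$-element ground set $[n-1]\setminus\{i\}$. If $|\A|\le\binom{n-3}{k-3}$, then
\[\deg_{\F'}(i)=\deg_\F(i)-|\A|>\binom{n-2}{k-2}-\binom{n-3}{k-3}=\binom{n-3}{k-2}.\]
Otherwise $|\nabla\A|>\binom{n-3}{k-2}$ by Corollary \ref{cor:shadow}. By \eqref{eq:shift}, adding $i$ to a member of $\nabla\A$ produces a member of $\F'$, so again $\deg_{\F'}(i)>\binom{n-3}{k-2}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
If $k=1$, then $|\F|\le1$ and $d_3(\F)=0$. Let $k\ge2$, and suppose that $\F$ has $2k+1$ heavy elements, say $1,\dots,2k+1$. Applying Lemma \ref{lem:delete} repeatedly, we reach an intersecting family in $\binom{[2k+1]}{k}$ in which every element is heavy. This contradicts Lemma \ref{lem:base}. \qed

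\section{Estimating the $\lceil 3(k+1)/2\rceil$-th largest degree}\label{sec:strong}

We keep the notation $M,R,c,s_i$ from the proof of Lemma \ref{lem:base}. In this section only, we quote the spectrum of the Kneser graph on $\binom{[2k+1]}{k}$ (see \cite{Lovasz} or \cite[Section 9.4]{GR}): the eigenvalues of $M$ are $(-1)^j(k+1-j)$ for $0\le j\le k$, and the sum of the eigenspaces for $j=0$ and $j=1$ is the span of the $s_i$. Consequently, for $k\ge2$, every $1$-balanced $h$ satisfies $\langle h,Mh\rangle\ge-(k-2)\|h\|^2$.

\begin{lem}\label{lem:sharp}
Let $k\ge2$. Every intersecting family $\F\subset\binom{[2k+1]}{k}$ satisfies
\[2\sum_i\deg(i)\bigl(|\F|-\deg(i)\bigr)\le c(k-2)|\F|+\frac{k+1}{2}|\F|^2.\]
\end{lem}

\begin{proof}
Let $J$ be the all-ones matrix and put
\[Q'=c\bigl(M+(k-2)I\bigr)+\frac{k+1}{2}J-2R.\]
From \eqref{eq:stars} and $Js_i=\binom{2k}{k-1}\one=\frac{2k}{k+1}c\one$ we get $Q's_i=0$. If $h$ is $1$-balanced, then $Jh=Rh=0$, so $\langle h,Q'h\rangle\ge0$. Thus $Q'$ is positive semidefinite. The lemma is the inequality $\langle f,Q'f\rangle\ge0$ for the indicator function $f$ of $\F$.
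\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:strong}.}
For $k=1$ this is Theorem \ref{thm:main}. Let $k\ge2$ and $\ell=\lceil3(k+1)/2\rceil$, so that $k+3\le\ell\le2k+1$. Suppose that $1,\dots,\ell$ are heavy in $\F$. By Lemma \ref{lem:delete} we may take $n=2k+1$. Put
\[y_i=1-\frac{|\F|-\deg(i)}{c},\qquad \sigma=\sum_i(1-y_i)=\frac{(k+1)|\F|}{c}>0,\qquad \varepsilon=\frac{2k-\sigma}{k+1}.\]
The $k$-subsets of $[n]\setminus\{i\}$ split into $c$ complementary pairs, and $\F$ contains at most one set from each pair. Hence $0\le y_i\le1$. From the definitions and $\binom{2k-1}{k-2}=\frac{k-1}{k+1}c$,
\begin{equation}\label{eq:y}
\sum_i y_i=1+(k+1)\varepsilon,\qquad \deg(i)-\binom{2k-1}{k-2}=c(y_i-\varepsilon).
\end{equation}
After division by $2c^2$, Lemma \ref{lem:sharp} reads
\[\frac{\sigma^2}{k+1}-\sum_i(1-y_i)^2\le\frac{(k-2)\sigma}{2(k+1)}+\frac{\sigma^2}{4(k+1)}.\]
Since $\sum_i y_i(1-y_i)=\sigma-\sum_i(1-y_i)^2$, this rearranges to
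\begin{equation}\label{eq:var}
\sum_i y_i(1-y_i)\le\frac34\,\varepsilon\sigma .
\end{equation}
In particular $\varepsilon\ge0$. For each $i\le\ell$, \eqref{eq:y} now gives
\[\varepsilon<y_i<1+(k+1)\varepsilon-(\ell-1)\varepsilon\le1-\varepsilon,\]
and so $y_i(1-y_i)>\varepsilon(1-\varepsilon)\ge0$. Substituting into \eqref{eq:var}, we obtain
\[\frac32(k+1)\,\varepsilon(1-\varepsilon)<\frac34\,\varepsilon\bigl(2k-(k+1)\varepsilon\bigr).\]
This forces $\varepsilon>0$, and then $(k+1)\varepsilon>2$. On the other hand,
\[\frac32(k+1)\varepsilon\le\ell\varepsilon<\sum_i y_i=1+(k+1)\varepsilon\]
gives $(k+1)\varepsilon<2$, a contradiction. \qed

\section{Concluding Remarks}\label{sec:remarks}

For $k\ge2$ and $n\ge2k+1$, let $H(n,k)$ be the largest number of heavy elements in an intersecting family $\F\subset\binom{[n]}{k}$. The Hilton--Milner family (see \cite[Example 1.3]{HR}) and Theorem \ref{thm:strong} give
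\[k+1\le H(n,k)<\frac{3(k+1)}{2}.\]
By Lemma \ref{lem:delete}, $H(n,k)$ is non-increasing in $n$. Huang and Rao \cite[Question 5.1]{HR} ask whether there is a constant $C$ such that $H(n,k)=k+1$ for all $n\ge2k+C$. By monotonicity, it is enough to decide this at $n=2k+C$.

The index in Theorem \ref{thm:strong} cannot be lowered for $k=3$: the family $\binom{[5]}{3}\subset\binom{[7]}{3}$ has five elements of degree $6>\binom51$. We do not expect it to be optimal for large $k$.

\begin{que}
Is $H(2k+1,k)=(1+o(1))k$ as $k\to\infty$? If so, what is the order of magnitude of $H(2k+1,k)-k$?
\end{que}

\begin{thebibliography}{99}

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} \textbf{12} (1961), 313--320.

\bibitem{FT} P. Frankl and N. Tokushige, A note on Huang--Zhao theorem on intersecting families with large minimum degree, \emph{Discrete Math.} \textbf{340} (2017), 1098--1103.

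\bibitem{FW} P. Frankl and J. Wang, On the largest degrees in intersecting hypergraphs, arXiv:2511.15508.

\bibitem{GR} C. Godsil and G. Royle, \emph{Algebraic Graph Theory}, Springer, 2001.

\bibitem{HR} H. Huang and R. Rao, On the $\ell$-th largest degree of an intersecting family, arXiv:2602.01692.

\bibitem{HZhang} H. Huang and Y. Zhang, On a $d$-degree Erd\H{o}s--Ko--Rado theorem, arXiv:2407.14091.

\bibitem{HZ} H. Huang and Y. Zhao, Degree versions of the Erd\H{o}s--Ko--Rado theorem and Erd\H{o}s hypergraph matching conjecture, \emph{J. Combin. Theory Ser. A} \textbf{150} (2017), 233--247.

\bibitem{Kup} A. Kupavskii, Degree versions of theorems on intersecting families via stability, \emph{J. Combin. Theory Ser. A} \textbf{168} (2019), 272--287.

\bibitem{Lovasz} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} \textbf{25} (1979), 1--7.

\bibitem{Stanley} R. P. Stanley, \emph{Algebraic Combinatorics: Walks, Trees, Tableaux, and More}, Springer, 2013.

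\bibitem{Tanner} R. M. Tanner, Explicit concentrators from generalized $N$-gons, \emph{SIAM J. Algebraic Discrete Methods} \textbf{5} (1984), 287--293.

\end{thebibliography}

\end{document}
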